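\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{A Short Proof of Stability for Matchings in Tripartite $3$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\maketitle

\begin{abstract}
Haxell and Narins proved by topological methods that an $r$-regular tripartite $3$-graph with classes of size $n$ and matching number close to $n/2$ consists mostly of disjoint multiples of the truncated Fano plane. We prove their theorem by counting the edges that meet a suitably chosen maximum matching. The argument takes about a page and uses no earlier results. It also improves their constant from $22r - \frac{77}{3}$ to $4r - 1$, and gives the same constant under their more general degree condition, for which their bound was quadratic in $r$.
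\end{abstract}

\section{Introduction}

In a regular bipartite multigraph with at least one edge, some matching covers all of the vertices. With three vertex classes in place of two, only half of the vertices are sure to be covered. This paper concerns the hypergraphs in which one cannot do much better than half.

Throughout, a \emph{$3$-graph} is a finite $3$-uniform hypergraph. Parallel edges are permitted, and edges are always counted with multiplicity. A $3$-graph is \emph{$3$-partite} if its vertex set is split into classes $V_1$, $V_2$, $V_3$, each of which meets every edge exactly once. We write $\nu(\cH)$ for the largest number of pairwise disjoint edges of $\cH$.

\begin{thm} \label{thm:half}
If $r \geq 1$, then $\nu(\cH) \geq \frac{n}{2}$ for every $r$-regular $3$-partite $3$-graph $\cH$ with classes of size $n$.
\end{thm}

This follows from a theorem of F\"uredi~\cite{furedi}, by which the fractional matching number of a $3$-partite $3$-graph $\cH$ is at most $2\nu(\cH)$. It also follows from the stronger theorem of Aharoni~\cite{aharoni}, which gives the same bound for the vertex cover number.

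The extremal examples are built from the \emph{truncated Fano plane} $\cF$, whose classes are $\{x_i, y_i\}$ for $i = 1, 2, 3$ and whose edges are
\[
	x_1x_2x_3, \qquad x_1y_2y_3, \qquad y_1x_2y_3, \qquad y_1y_2x_3.
\]
For even $r$, taking each of these edges $\frac{r}{2}$ times gives an $r$-regular $3$-graph $\frac{r}{2}\cdot\cF$ in which any two edges meet. (For odd $r$, the number of copies of $\frac{r}{2}\cdot\cF$ in any $3$-graph is understood to be zero.) Disjoint unions of copies of $\frac{r}{2}\cdot\cF$ attain the bound in Theorem~\ref{thm:half}, and work of Haxell, Narins and Szab\'o~\cite{HNS} implies that nothing else does. Haxell and Narins~\cite{HN} showed that this characterization is stable. Our purpose is to give a short proof of their theorem, in the following stronger form.

\begin{thm} \label{main}
Let $r \geq 2$ and $\varepsilon \geq 0$. If an $r$-regular $3$-partite $3$-graph $\cH$ with classes of size $n$ satisfies $\nu(\cH) \leq (1 + \varepsilon)\frac{n}{2}$, then at least $(1 - (4r - 1)\varepsilon)\frac{n}{2}$ of its components are isomorphic to $\frac{r}{2}\cdot\cF$.
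\end{thm}

To answer a question of Aharoni, Kotlar and Ziv, Haxell and Narins also considered a weaker degree condition. Our proof covers it with no loss in the constant.

\begin{thm} \label{main2}
Let $r \geq 2$ and $\varepsilon \geq 0$. Let $\cH$ be a $3$-partite $3$-graph with $\abs{V_1} = n$ whose degrees are at least $r$ on $V_1$ and at most $r$ on $V_2 \cup V_3$. If $\nu(\cH) \leq (1 + \varepsilon)\frac{n}{2}$, then there are at least $(1 - (4r - 1)\varepsilon)\frac{n}{2}$ vertex-disjoint copies of $\frac{r}{2}\cdot\cF$ in $\cH$.
\end{thm}

Theorems 1.4 and 1.5 of~\cite{HN} are these two statements with $4r - 1$ replaced by $22r - \frac{77}{3}$ and $72r^2 - 150r + 77$, respectively. Both quantities exceed $4r - 1$ for all $r \geq 2$. The proof in~\cite{HN}, which is the only earlier one we know of, uses a theorem of Meshulam~\cite{meshulam} and an analysis of alternating paths to bound the topological connectedness of matching complexes of bipartite multigraphs. The topological Hall theorem~\cite{aharonihaxell} then yields many $4$-cycle components in the link of each vertex class, and a case analysis assembles these into copies of $\frac{r}{2}\cdot\cF$.

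We work directly in $\cH$, sorting its edges by the number of vertices they share with a maximum matching. Counts of this kind, combined with the exchange of one matching edge for two, are standard in the study of local search for set packing; see Hurkens and Schrijver~\cite{hurkensschrijver}, and Arkin and Hassin~\cite{arkinhassin} for weighted exchanges. The closest use we know of is by Khare~\cite{khare}, who bounded the size of a linear $3$-graph in terms of its maximum degree and matching number. The additional idea here is to break ties between maximum matchings by total edge multiplicity. The copies of $\frac{r}{2}\cdot\cF$ then appear as the equality case of a single local inequality.

Section~\ref{tool} sets up the choice of matching. In Section~\ref{bound} we prove a bound on $\nu$ for $3$-partite $3$-graphs of bounded degree, from which Theorems~\ref{main} and~\ref{main2} are read off in Section~\ref{stab}. Section~\ref{last} compares our constant with the known constructions and ends with a question.

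\section{Tools} \label{tool}

The \emph{multiplicity} $\mu(e)$ of an edge $e$ is the number of edges with the same vertex set as $e$, including $e$ itself. Thus $\mu(e) \geq 1$.

\begin{defn}
A matching $M$ is \emph{heavy} if it has maximum size and, subject to this, maximizes $\sum_{f \in M} \mu(f)$. Let $V(M)$ be the set of vertices covered by $M$. For $f \in M$, let $P(f)$ be the set of edges that meet $f$ and have exactly one vertex in $V(M)$.
\end{defn}

\begin{lem} \label{lem:exchange}
If $M$ is heavy and $f \in M$, then any two edges of $P(f)$ meet, and $\mu(e) \leq \mu(f)$ for all $e \in P(f)$.
\end{lem}

\begin{proof}
The edges of $P(f)$ are disjoint from those of $M \setminus \{f\}$. Replacing $f$ by two disjoint edges of $P(f)$ would therefore give a larger matching. Replacing $f$ by an edge $e \in P(f)$ with $\mu(e) > \mu(f)$ would give a matching of the same size and larger total multiplicity.
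\end{proof}

\section{The Matching Number of $3$-Graphs of Bounded Degree} \label{bound}

Both stability theorems come from the following inequality.

\begin{thm} \label{thm:bound}
Let $r \geq 2$, and let $\cH$ be a $3$-partite $3$-graph with all degrees at most $r$. If exactly $k$ components of $\cH$ are isomorphic to $\frac{r}{2}\cdot\cF$, then
\[
	2\abs{E(\cH)} \leq (4r - 1)\nu(\cH) + k.
\]
\end{thm}

We obtain it by summing a local estimate over the edges of a heavy matching.

\begin{lem} \label{lem:local}
Let $\cH$ be as in Theorem~\ref{thm:bound}, let $M$ be a heavy matching of $\cH$, and let $f \in M$. Then $\abs{P(f)} - \mu(f) \leq r$, with equality only if the component containing $f$ is isomorphic to $\frac{r}{2}\cdot\cF$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bound} from Lemma~\ref{lem:local}]
Take a heavy matching $M$, and let $t_i$ be the number of edges with exactly $i$ vertices in $V(M)$. As $M$ is maximum, $t_0 = 0$. Summing degrees over $V(M)$ gives $t_1 + 2t_2 + 3t_3 \leq 3r\abs{M}$. By the definitions of $P(f)$ and $\mu(f)$, we have $t_1 = \sum_{f \in M} \abs{P(f)}$ and $t_3 \geq \sum_{f \in M} \mu(f)$. Hence
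\begin{align*}
	2\abs{E(\cH)} &= (t_1 + 2t_2 + 3t_3) + (t_1 - t_3)\\
	&\leq 3r\abs{M} + \sum_{f \in M} \bigl(\abs{P(f)} - \mu(f)\bigr).
\end{align*}
A copy of $\frac{r}{2}\cdot\cF$ contains at most one edge of $M$. So by Lemma~\ref{lem:local}, at most $k$ terms of the last sum equal $r$, and the others are at most $r - 1$. The sum is thus at most $(r - 1)\abs{M} + k$, and the theorem follows since $\abs{M} = \nu(\cH)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $f = x_1x_2x_3$ with $x_i \in V_i$, and partition $P(f)$ into $P_1$, $P_2$, $P_3$, where $P_i$ consists of the edges of $P(f)$ containing $x_i$.

Let $\{i, j, \ell\} = \{1, 2, 3\}$. Each edge of $P_i$ meets each edge of $P_j$, by Lemma~\ref{lem:exchange}. Only the first of the two contains $x_i$, and only the second contains $x_j$, so they must meet in $V_\ell$. Consequently,
\begin{itemize}
\item[$(*)$] if $P_i$ and $P_j$ are both nonempty, then a single vertex $y_\ell \in V_\ell \setminus \{x_\ell\}$ lies in every edge of $P_i \cup P_j$.
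\end{itemize}

\noindent \emph{Case 1}. Some $P_i$ is empty.

All edges of $P(f)$ then pass through one vertex. This follows from $(*)$ if two of the parts are nonempty, and otherwise a vertex of $f$ will do. Hence $\abs{P(f)} \leq r$, and so $\abs{P(f)} - \mu(f) \leq r - 1$.

\medskip
\noindent \emph{Case 2}. No $P_i$ is empty.

Now $(*)$ applies to all three pairs, so $P_1$, $P_2$ and $P_3$ consist of parallel copies of $x_1y_2y_3$, $y_1x_2y_3$ and $y_1y_2x_3$, respectively. Lemma~\ref{lem:exchange} therefore gives $\abs{P_i} \leq \mu(f)$ for each $i$. Since every edge of $P(f) \setminus P_i$ contains $y_i$, we have
\[
	\abs{P(f)} - \mu(f) \leq \abs{P(f)} - \abs{P_i} \leq \deg(y_i) \leq r \qquad (i = 1, 2, 3).
\]
Suppose that $\abs{P(f)} - \mu(f) = r$. Then $\abs{P_i} = \mu(f)$ for each $i$, whence $r = 3\mu(f) - \mu(f)$ and $\mu(f) = \frac{r}{2}$. The edges of $P(f)$ and the copies of $f$ thus form a copy of $\frac{r}{2}\cdot\cF$. Its six vertices already have degree $r$ within it, so it is a component of $\cH$.
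\end{proof}

\section{Stability} \label{stab}

It remains only to substitute into Theorem~\ref{thm:bound}.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
Form $\cH'$ from $\cH$ by keeping exactly $r$ of the edges at each vertex of $V_1$. Then $\cH'$ has $rn$ edges, all its degrees are at most $r$, and $\nu(\cH') \leq \nu(\cH)$. By Theorem~\ref{thm:bound}, the number of components of $\cH'$ isomorphic to $\frac{r}{2}\cdot\cF$ is at least
\[
	2rn - (4r - 1)(1 + \varepsilon)\frac{n}{2} = \bigl(1 - (4r - 1)\varepsilon\bigr)\frac{n}{2}.
\]
These components are vertex-disjoint subgraphs of $\cH$, which proves Theorem~\ref{main2}. If $\cH$ is $r$-regular, then $\cH' = \cH$, which proves Theorem~\ref{main}.
\end{proof}

\section{$3$-Graphs Without $\frac{r}{2}\cdot\cF$} \label{last}

When no copy of $\frac{r}{2}\cdot\cF$ is present, applying Theorem~\ref{thm:bound} to $\cH'$ with $k = 0$ gives the following.

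\begin{cor} \label{cor:free}
Let $r \geq 2$, and let $\cH$ be a $3$-partite $3$-graph with $\abs{V_1} = n$ whose degrees are at least $r$ on $V_1$ and at most $r$ on $V_2 \cup V_3$. If there is no copy of $\frac{r}{2}\cdot\cF$ in $\cH$, then
\[
	\nu(\cH) \geq \left(1 + \frac{1}{4r - 1}\right)\frac{n}{2}.
\]
\end{cor}

This applies in particular when $r \geq 3$ and $\cH$ has no parallel edges, which is the case that Aharoni, Kotlar and Ziv asked about (see~\cite[Section 1]{HN}).

For each $r \geq 2$, Haxell and Narins~\cite[Theorem 5.3]{HN} construct an $r$-regular $3$-partite $3$-graph with no copy of $\frac{r}{2}\cdot\cF$ whose matching number is at most $(1 + \frac{1}{r + 1})\frac{n}{2}$ if $r$ is even and at most $(1 + \frac{1}{r})\frac{n}{2}$ if $r$ is odd, where $n$ is the size of each class. So the constant $4r - 1$ in Theorems~\ref{main} and~\ref{main2} and Corollary~\ref{cor:free} cannot be replaced by anything less than $r$. The best constant under the weaker degree condition is therefore of order $r$, as it is in the regular case.

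We do not know the best constant exactly. Deleting one edge from $\frac{r}{2}\cdot\cF$ leaves $2r - 1$ pairwise intersecting edges, which suggests a possible sharpening of Theorem~\ref{thm:bound}.

\begin{ques}
Under the hypotheses of Theorem~\ref{thm:bound}, must $\abs{E(\cH)} \leq (2r - 1)\nu(\cH) + k$?
\end{ques}

A positive answer would lower the constant in both stability theorems to $2r - 1$.

\end{document}
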